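\documentclass[final,3p,times]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}_m}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\ri}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{frontmatter}

\title{Leaves decompositions without cross-sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Ciosmak on localisation with several constraints.

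The leaves of a $1$-Lipschitz map $u\colon\R^n\to\R^m$ are the maximal sets on which it preserves distances. The theorem says that the curvature-dimension condition $CD(\kappa,N)$ passes from a measure on $\R^n$ to its conditional measures on almost all leaves of dimension $m$.

We apply the area formula to translations along the leaves and read off the conditional densities from the resulting identity. No coordinates on the set of leaves, Whitney extension or abstract disintegration theorem are needed.

\begin{flushleft}\textbf{R\'esum\'e}\end{flushleft}

Nous donnons une preuve courte d'un th\'eor\`eme de Ciosmak : la condition $CD(\kappa,N)$ passe d'une mesure sur $\R^n$ \`a ses mesures conditionnelles sur presque toutes les feuilles de dimension $m$ d'une application $1$-lipschitzienne $u\colon\R^n\to\R^m$. Les densit\'es conditionnelles s'obtiennent en appliquant la formule de l'aire aux translations le long des feuilles.
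\end{abstract}

\end{frontmatter}

\section{Introduction}

The subject of this note is the main theorem of \cite{Ciosmak}, for which we offer a short, self-contained proof. We begin with its origins in optimal transport and in convex geometry.

\subsection{Optimal transport}

For the distance cost, mass is optimally transported along \emph{transport rays}, the maximal segments on which a certain $1$-Lipschitz function is an isometry. Sudakov \cite{Sudakov} proposed to solve the Monge problem ray by ray. For this one must control the conditional measures on the rays, which for an arbitrary family of disjoint segments may be atomic; see \cite{AKP}. Caffarelli, Feldman and McCann \cite{CFM} obtained such control by grouping the rays into countably many clusters. Each cluster is given a cross-section and is straightened by a Lipschitz change of variables.

\subsection{Localisation technique}

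Localisation, which goes back to \cite{Payne}, \cite{Gromov} and \cite{Lovasz}, reduces an inequality in many dimensions to inequalities on segments. Klartag \cite{Klartag} extended it to weighted Riemannian manifolds by showing that the conditional measures on transport rays inherit the curvature-dimension condition. Cavalletti and Mondino \cite{CM} did the same for metric measure spaces.

In \cite[Chapter 6]{Klartag} Klartag conjectured an analogue for $1$-Lipschitz maps $u\colon\R^n\to\R^m$. The rays are then replaced by the \emph{leaves} of $u$, the maximal sets on which $u$ is an isometry. Ciosmak \cite[Theorem 6.2]{Ciosmak} confirmed it for the leaves of dimension $m$: if $\mu$ satisfies $CD(\kappa,N)$, with $\kappa\in\R$ and $N\in(-\infty,1)\cup[n,\infty]$, then the restriction of $\mu$ to the union of these leaves is a mixture of $CD(\kappa,N)$ measures carried by their relative interiors. This is Theorem \ref{thm:main} below, which we prove in the same generality.

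The proof in \cite{Ciosmak}, the only one known to us for $m\geq2$, follows the scheme of \cite{CFM} and \cite{Klartag}. It parametrises level sets of $u$, builds clusters over them, constructs a change of variables and its inverse on each cluster, and checks the measurability of these objects. Whitney's extension theorem then provides a symmetric second derivative, and the clusters are chosen anew so that it exists on their cross-sections. Cross-sections are also used in recent work on rays; see e.g.\ \cite[Lemma 4.7]{Nutz}.

\subsection{Translations along the leaves}

We do not parametrise the set of leaves. Let $\Omega$ be the union of the relative interiors of the $m$-dimensional leaves, and let $\cS(x)$ be the leaf through $x\in\Omega$. For $b\in\R^m$ we move each $x$ within its leaf so that the value of $u$ increases by $b$. Let $J(x,y)$ be the Jacobian at $x$ of the translation that takes $x$ to $y$. The area formula, integrated over $b$, gives
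\begin{equation*}
\int_{\Omega}\int_{\cS(y)}f(x,y)\,d\cH(x)\,d\lambda(y)=\int_{\Omega}\int_{\cS(x)}f(x,y)J(x,y)\,d\cH(y)\,d\lambda(x),
\end{equation*}
where $\lambda$ is the Lebesgue measure and $\cH$ is the $m$-dimensional Hausdorff measure. One choice of $f$ yields an explicit disintegration of $\lambda$ on $\Omega$. Inserting this disintegration back into the identity shows that the conditional density is proportional to $J(x,\cdot)$. Finally, $J(x,\cdot)$ is the determinant of a symmetric matrix depending affinely on the point of the leaf. We obtain the symmetry by summing the Lipschitz inequality around a cycle.

Several ingredients are due to others. The facts in Lemmas \ref{lem:leaf} and \ref{lem:lip} are, up to constants, from \cite[Section 2]{Ciosmak}, and the computation in Section \ref{sec:curv} is that of \cite{Klartag} and \cite{Ciosmak}; we prove all of them here. Cavalletti \cite{Cavalletti} observed that monotone motions along transport rays are cyclically monotone for the squared distance, and the symmetry of cyclically monotone linear maps is classical \cite[Section 24]{Rockafellar}. The identity above has the form that defines the Radon--Nikodym cocycle of a measured equivalence relation \cite{FM}, and our use of it resembles the inversion formula for Palm measures \cite{Mecke}. What we add is the observation that these ideas make the clusters and their coordinates unnecessary.

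\subsection{Outline of the article}

Section \ref{sec:leaves} contains the elementary geometry of the leaves. Section \ref{sec:trans} studies the translations and proves the identity above; see Lemma \ref{lem:exchange}. In Section \ref{sec:disin} we derive the disintegration from it, and in Section \ref{sec:curv} we state and prove the theorem.

We use without proof the theorems of Rademacher and Tonelli, the Lebesgue density theorem and the area formula, all of which are in \cite{Federer}. Two standard facts needed for measurability are stated in Section \ref{sec:disin}.

\section{Leaves and their regularity}\label{sec:leaves}

Throughout, $1\leq m\leq n$ and $u\colon\R^n\to\R^m$ is $1$-Lipschitz for the Euclidean norms. For a convex set, $\ri$ and $\partial$ refer to its affine hull. We normalise $\cH$ to agree with the Lebesgue measure on $m$-dimensional planes.

\begin{definition}
A \emph{leaf} of $u$ is a set $\cS\subset\R^n$ that is maximal with the property that $\norm{u(x)-u(y)}=\norm{x-y}$ for all $x,y\in\cS$.
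\end{definition}

By Zorn's lemma, every set on which $u$ is an isometry lies in a leaf.

\begin{lemma}\label{lem:leaf}
Every leaf $\cS$ is closed and convex, and $u$ is affine on it. If $x\in\ri\cS$, then
\begin{equation}\label{eqn:leaf}
\cS=\big\{y\in\R^n\mid\norm{u(y)-u(x)}=\norm{y-x}\big\},
\end{equation}
and $x$ lies on no other leaf.
\end{lemma}
\begin{proof}
By polarisation $u|_{\cS}$ preserves scalar products of differences, so it extends to an affine isometry $A$ defined on the affine hull of $\cS$. For $y\in\R^n$ the function
\begin{equation*}
\delta_y(z)=\norm{y-z}^2-\norm{u(y)-Az}^2
\end{equation*}
is affine in $z$, because the quadratic terms cancel. It is non-negative on $\cS$, hence on the closed convex hull $C$ of $\cS$. For $y\in C$ the inequality $\delta_y(y)\geq0$ says that $u(y)=Ay$. Thus $\cS=C$ by maximality.

If $x\in\ri\cS$ and $\delta_y(x)=0$, then $\delta_y$ attains its minimum over $\cS$ at an interior point. It therefore vanishes on $\cS$, and $y\in\cS$ by maximality. This proves (\ref{eqn:leaf}). Consequently any leaf through $x$ is contained in $\cS$, and so equals $\cS$.
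\end{proof}

In particular, leaves have dimension at most $m$. We write $T^m$ for the family of leaves of dimension $m$, $T_m$ for their union and $\Omega$ for the union of their relative interiors. For $x\in\Omega$ let $\cS(x)$ be the leaf through $x$. Let $L_x\colon\R^m\to\R^n$ be the linear isometry inverse to the linear part of $u|_{\cS(x)}$; it depends only on the leaf. For $b\in\R^m$ put
\begin{equation*}
\Phi_b(x)=x+L_xb,\qquad K_x=u(\cS(x))-u(x).
\end{equation*}
Then $K_x$ is a closed convex neighbourhood of the origin in $\R^m$, and $b\mapsto\Phi_b(x)$ maps it isometrically onto $\cS(x)$. By Lemma \ref{lem:leaf},
\begin{equation}\label{eqn:K}
b\in K_x\iff u(\Phi_b(x))=u(x)+b,\qquad\quad b\in\ri K_x\iff b\in K_x\text{ and }\Phi_b(x)\in\Omega.
\end{equation}
For $r>0$ let $\Omega_r$ consist of those $x\in\Omega$ for which $K_x$ contains the closed ball of radius $r$ about the origin.

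\begin{lemma}\label{lem:lip}
The set $\Omega_r$ is closed and $x\mapsto L_x$ is $1/r$-Lipschitz on it. For $x\in\Omega$, $b\in K_x$ and $y\in\R^n$,
\begin{equation}\label{eqn:key}
2\big\langle b,L_x^*(y-x)-(u(y)-u(x))\big\rangle\leq\norm{y-x}^2-\norm{u(y)-u(x)}^2.
\end{equation}
In particular, $u$ is differentiable at every $x\in\Omega$, with $Du(x)=L_x^*$.
\end{lemma}
\begin{proof}
A point $x$ is in $\Omega_r$ if and only if some linear isometry $L\colon\R^m\to\R^n$ satisfies $u(x+Lb)=u(x)+b$ whenever $\norm{b}\leq r$. Indeed, the disc formed by these points $x+Lb$ then lies in a leaf, necessarily of dimension $m$. Since the linear isometries form a compact set, $\Omega_r$ is closed.

Let $x,y\in\Omega_r$ and $\norm{b}=r$. The Lipschitz condition for the points $x\pm L_xb$ and $y\mp L_yb$ reads
\begin{equation*}
\norm{u(x)-u(y)\pm2b}^2\leq\norm{x-y\pm(L_x+L_y)b}^2.
\end{equation*}
Averaging over the two signs we get
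\begin{equation*}
4r^2\leq\norm{x-y}^2+\norm{(L_x+L_y)b}^2=\norm{x-y}^2+4r^2-\norm{(L_x-L_y)b}^2,
\end{equation*}
so $r\norm{L_x-L_y}\leq\norm{x-y}$.

Inequality (\ref{eqn:key}) is $\norm{u(y)-u(x)-b}^2\leq\norm{y-x-L_xb}^2$ with the squares expanded. For $x\in\Omega_r$, taking the supremum over $\norm{b}\leq r$ gives $2r\norm{u(y)-u(x)-L_x^*(y-x)}\leq\norm{y-x}^2$.
\end{proof}

Thus $\Omega=\bigcup_{k\geq1}\Omega_{1/k}$ is a disjoint union of Borel sets $E_1,E_2,\dotsc$ on each of which $x\mapsto L_x$ is Lipschitz. Extending the matrix entries one by one, we fix Lipschitz maps $x\mapsto L^k_x$ on $\R^n$ with $L^k_x=L_x$ for $x\in E_k$. By (\ref{eqn:K}), the conditions $b\in K_x$ and $b\in\ri K_x$ define Borel sets of pairs $(x,b)$. Also, $T_m$ is $\sigma$-compact, being the union of the continuous images of the closed sets $\{(x,b)\mid x\in\Omega_{1/k},\,b\in K_x\}$ under $(x,b)\mapsto\Phi_b(x)$.

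\section{Translations along the leaves}\label{sec:trans}

For $b\in\R^m$ let
\begin{equation*}
D_b=\{x\in\Omega\mid b\in\ri K_x\}.
\end{equation*}
Since $L_x$ is constant along each leaf, $\Phi_b$ is a bijection of $D_b$ onto $D_{-b}$ with inverse $\Phi_{-b}$. On $E_k$ it agrees with the Lipschitz map $x\mapsto x+L^k_xb$. If $L^k$ is differentiable at $x\in E_k$, we write the derivative of this map at $x$ as
\begin{equation*}
\Id+H_x(b).
\end{equation*}
The $n\times n$ matrix $H_x(b)$ is defined for almost every $x\in\Omega$. It is Borel in $x$ and linear in $b$.

\begin{lemma}\label{lem:boundary}
The set $T_m\setminus\Omega$ is Lebesgue null.
\end{lemma}
\begin{proof}
Boundaries of convex sets are null. By Tonelli's theorem, $Z_b=\{x\in\Omega\mid b\in\partial K_x\}$ is therefore null for almost every $b$, and so for all $b$ in some countable dense set $B\subset\R^m$. For $b\in B$ the set $\Phi_b(Z_b)$ is null as well, because $\Phi_b$ is Lipschitz on each $E_k$. Now let $y\in\partial\cS$ with $\cS\in T^m$. The open set $u(y)-u(\ri\cS)$ contains some $b=u(y)-u(x)\in B$, where $x\in\ri\cS$. Then $x\in Z_b$ and $y=\Phi_b(x)$. Hence $T_m\setminus\Omega\subset\bigcup_{b\in B}\Phi_b(Z_b)$.
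\end{proof}

\begin{lemma}\label{lem:symmetric}
For almost every $x\in\Omega$ the matrices $H_x(b)$, $b\in\R^m$, are symmetric and of rank at most $n-m$, and $\Id+H_x(b)$ is positive definite for all $b\in\ri K_x$.
\end{lemma}
\begin{proof}
Almost every $x\in E_k$ is a point of differentiability of $L^k$ and a density point of each of the sets $E_k\cap D_b$, $b\in\mathbb{Q}^m$, that contain it. Fix such an $x$ and a rational $b\in\ri K_x$. Let $Q=\Id-L_xL_x^*$, an orthogonal projection of rank $n-m$.

Take any $\xi_0,\dotsc,\xi_l\in\R^n$ with $\xi_l=\xi_0$. As $x$ is a density point, there are points
\begin{equation*}
x_i=x+\epsilon\xi_i+o(\epsilon)\in E_k\cap D_b\quad(\epsilon\to0^+),\qquad x_l=x_0.
\end{equation*}
Add up (\ref{eqn:key}) for the pairs $(x_i,x_{i+1})$, $0\leq i<l$. The terms $\langle b,u(x_{i+1})-u(x_i)\rangle$ sum to zero, and so do the terms $\langle L_xb,x_{i+1}-x_i\rangle$. Hence
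\begin{equation*}
2\sum_i\big\langle(L_{x_i}-L_x)b,x_{i+1}-x_i\big\rangle\leq\sum_i\Big(\norm{x_{i+1}-x_i}^2-\norm{u(x_{i+1})-u(x_i)}^2\Big).
\end{equation*}
Divide by $\epsilon^2$ and let $\epsilon\to0$. Since $Du(x)=L_x^*$, we obtain
\begin{equation}\label{eqn:cycle}
2\sum_i\big\langle H_x(b)\xi_i,\xi_{i+1}-\xi_i\big\rangle\leq\sum_i\norm{Q(\xi_{i+1}-\xi_i)}^2.
\end{equation}
By continuity this holds for every $b\in K_x$.

Choose first $\xi_i=v\cos(2\pi i/l)+w\sin(2\pi i/l)$ with $v,w\in\R^n$, and let $l\to\infty$. The right-hand side of (\ref{eqn:cycle}) tends to zero. The left-hand side is a Riemann sum, with limit
\begin{equation*}
2\pi\big(\langle H_x(b)v,w\rangle-\langle H_x(b)w,v\rangle\big).
\end{equation*}
As $v$ and $w$ may be interchanged, $H_x(b)$ is symmetric for $b\in K_x$, and by linearity for all $b$.

Next, the cycle $0,\xi,0$ in (\ref{eqn:cycle}) gives $H_x(b)\geq-Q$ for $b\in K_x$. For small $b$ we may apply this to $\pm b$, getting $0\leq Q+H_x(b)\leq2Q$. So $H_x(b)$ vanishes on the kernel of $Q$ for small $b$, hence for all $b$, and its rank is at most $n-m$. Finally, if $b\in\ri K_x$, then $tb\in K_x$ for some $t>1$, and $\Id+H_x(b)\geq\Id-Q/t>0$.
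\end{proof}

We set $H_x=0$ on a Borel null set containing the exceptional points, so that the conclusion of Lemma \ref{lem:symmetric} holds for every $x\in\Omega$. Define a Borel function on $\Omega\times\Omega$ by
\begin{equation*}
J(x,y)=\det\Big(\Id+H_x\big(u(y)-u(x)\big)\Big).
\end{equation*}
As $u$ is affine on the leaves, $J(x,\cdot)$ is a positive polynomial on $\ri\cS(x)$.

\begin{lemma}\label{lem:exchange}
For every Borel function $f\colon\Omega\times\Omega\to[0,\infty]$,
\begin{equation}\label{eqn:exchange}
\int_{\Omega}\int_{\ri\cS(y)}f(x,y)\,d\cH(x)\,d\lambda(y)=\int_{\Omega}\int_{\ri\cS(x)}f(x,y)J(x,y)\,d\cH(y)\,d\lambda(x).
\end{equation}
\end{lemma}
\begin{proof}
The area formula \cite[3.2.5]{Federer} says that $\int_{F(E)}g\,d\lambda=\int_E(g\circ F)\abs{\det DF}\,d\lambda$ whenever $F\colon\R^n\to\R^n$ is Lipschitz and injective on a Borel set $E$, and $g\geq0$ is Borel. Fix $b$, apply it to $\Phi_b$ on each $E_k\cap D_b$, and sum over $k$. This gives
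\begin{equation*}
\int_{D_{-b}}f(\Phi_{-b}(y),y)\,d\lambda(y)=\int_{D_b}f(x,\Phi_b(x))\det\big(\Id+H_x(b)\big)\,d\lambda(x).
\end{equation*}
Integrate over $b\in\R^m$ and use Tonelli's theorem. For fixed $x$, the point $\Phi_b(x)$ runs isometrically over $\ri\cS(x)$ as $b$ runs over $\ri K_x$, and the determinant equals $J(x,\Phi_b(x))$. Likewise, for fixed $y$, the point $\Phi_{-b}(y)$ runs isometrically over $\ri\cS(y)$. The result is (\ref{eqn:exchange}).
\end{proof}

\section{Disintegration along the leaves}\label{sec:disin}

As in \cite{Ciosmak}, we regard the leaves as points of the space $CC(\R^n)$ of non-empty closed convex sets. It carries the Wijsman topology, generated by the functions $C\mapsto\dist(z,C)$, $z\in\mathbb{Q}^n$, and is a Polish space \cite{Beer}. The condition on $(x,y)$ in (\ref{eqn:leaf}) is closed, so each function $x\mapsto\dist(z,\cS(x))$ is lower semicontinuous on $\Omega$. Therefore $x\mapsto\cS(x)$ is a Borel map. We let
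\begin{equation*}
\nu=\text{the push-forward of }e^{-\norm{y}^2}\,d\lambda(y)\text{ on }\Omega\text{ under the map }y\mapsto\cS(y).
\end{equation*}
This is a finite Borel measure on $CC(\R^n)$.

The image of a Borel set under a Borel map between Polish spaces is measurable for every finite Borel measure \cite[14.4 and 21.10]{Kechris}. So $T^m$ is $\nu$-measurable and carries $\nu$, and a function $\phi$ on $T^m$ is $\nu$-measurable whenever $x\mapsto\phi(\cS(x))$ is Borel. By Tonelli's theorem and the parametrisation $b\mapsto\Phi_b(x)$, this applies to the integral of any non-negative Borel function over $\ri\cS$ or over $\ri\cS\times\ri\cS$.

Define a Borel function $\theta\colon\Omega\to(0,\infty)$ by
\begin{equation*}
\frac1{\theta(x)}=\int_{\ri\cS(x)}e^{-\norm{y}^2}J(x,y)\,d\cH(y).
\end{equation*}
The integral is positive and finite, since $J(x,\cdot)$ is a positive polynomial on $\ri\cS(x)$.

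\begin{proposition}\label{pro:disin}
For every Borel function $g\colon\Omega\to[0,\infty]$,
\begin{equation}\label{eqn:disin}
\int_{\Omega}g\,d\lambda=\int_{T^m}\int_{\ri\cS}g\,\theta\,d\cH\,d\nu(\cS).
\end{equation}
Moreover, for $\nu$-almost every $\cS$ there is a point $x\in\ri\cS$ such that $\theta=\theta(x)J(x,\cdot)$ holds $\cH$-almost everywhere on $\ri\cS$.
\end{proposition}
\begin{proof}
Put $f(x,y)=g(x)\theta(x)e^{-\norm{y}^2}$ in (\ref{eqn:exchange}). By the definition of $\theta$, the right-hand side becomes $\int_\Omega g\,d\lambda$. By the definition of $\nu$, the left-hand side becomes the double integral in (\ref{eqn:disin}). This proves (\ref{eqn:disin}).

Now let $f$ be arbitrary and apply (\ref{eqn:disin}) to the two outer integrals in (\ref{eqn:exchange}). We get
\begin{equation*}
\int f(x,y)\,\theta(y)\,d\eta(x,y)=\int f(x,y)\,\theta(x)J(x,y)\,d\eta(x,y),\quad\text{where }\eta=\int_{T^m}\cH|_{\ri\cS}\otimes\cH|_{\ri\cS}\,d\nu(\cS).
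\end{equation*}
The measure $\eta$ is finite on bounded sets, because $\nu$ is finite and the leaves are flat. Hence $\theta(y)=\theta(x)J(x,y)$ for $\eta$-almost every $(x,y)$. By Tonelli's theorem, for $\nu$-almost every $\cS$, almost every $x\in\ri\cS$ has the required property.
\end{proof}

\section{Curvature-dimension condition}\label{sec:curv}

All the manifolds that occur here are flat, so the curvature-dimension condition takes the following form.

\begin{definition}\label{def:cd}
Let $U$ be a relatively open subset of a $k$-dimensional affine subspace of $\R^n$. Let $\mu=e^{-\rho}\mathcal{H}_k|_U$, with $\rho$ smooth on $U$. For $\kappa\in\R$ and $N\in(-\infty,1)\cup[k,\infty]$, the space $(U,\norm{\cdot},\mu)$ satisfies $CD(\kappa,N)$ if
\begin{equation*}
D^2\rho(y)(q,q)-\frac{(D\rho(y)q)^2}{N-k}\geq\kappa\norm{q}^2
\end{equation*}
for all $y\in U$ and all vectors $q$ tangent to $U$. The fraction is omitted when $N=\infty$. When $N=k$ it is omitted too, and $\rho$ has to be constant.
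\end{definition}

\begin{theorem}[{Ciosmak \cite[Theorem 6.2]{Ciosmak}}]\label{thm:main}
Let $m\leq n$, $\kappa\in\R$ and $N\in(-\infty,1)\cup[n,\infty]$. Suppose that $u\colon\R^n\to\R^m$ is $1$-Lipschitz and that $(\R^n,\norm{\cdot},\mu)$ satisfies $CD(\kappa,N)$. Then there are a Borel measure $\nu$ on $CC(\R^n)$, concentrated on $T^m$, and Borel measures $(\mu_{\cS})_{\cS\in T^m}$ on $\R^n$ with the following properties:
\begin{enumerate}[i)]
\item\label{i:meas} $\cS\mapsto\mu_{\cS}(A)$ is $\nu$-measurable for each Borel set $A\subset T_m$,
\item\label{i:conc} each $\mu_{\cS}$ is concentrated on $\ri\cS$,
\item\label{i:cd} $(\ri\cS,\norm{\cdot},\mu_{\cS})$ satisfies $CD(\kappa,N)$ for $\nu$-almost every $\cS$,
\item\label{i:mix} $\mu(A)=\int_{T^m}\mu_{\cS}(A)\,d\nu(\cS)$ for each Borel set $A\subset T_m$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\mu=e^{-\rho}\lambda$. Take $\nu$ and $\theta$ from Section \ref{sec:disin} and set
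\begin{equation*}
\mu_{\cS}=e^{-\rho}\theta\,\cH|_{\ri\cS}.
\end{equation*}
Property \ref{i:conc}) is clear, and \ref{i:meas}) was noted in Section \ref{sec:disin}. Property \ref{i:mix}) follows from (\ref{eqn:disin}) with $g=\mathbf{1}_Ae^{-\rho}$ and from Lemma \ref{lem:boundary}.

We turn to \ref{i:cd}). By Proposition \ref{pro:disin}, for $\nu$-almost every $\cS$ there is $x\in\ri\cS$ such that $\mu_{\cS}$ has the smooth positive density $\theta(x)e^{-(\rho+\psi)}$ on $\ri\cS$, where $\psi=-\log J(x,\cdot)$. If $m=n$, then $H_x=0$ and $\psi=0$, so there is nothing to prove. Let $m<n$.

Fix $y\in\ri\cS$ and a tangent vector $q=L_xc$, $c\in\R^m$. By Lemma \ref{lem:symmetric}, the matrix $M=\Id+H_x(u(y)-u(x))$ is positive definite, and $M^{-1/2}H_x(c)M^{-1/2}$ is symmetric of rank at most $n-m$. Its eigenvalues give real numbers $\alpha_1,\dotsc,\alpha_{n-m}$ such that, for small $t$,
\begin{equation*}
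J(x,y+tq)=\det\big(M+tH_x(c)\big)=\det M\prod_{i=1}^{n-m}(1+t\alpha_i).
\end{equation*}
Let primes denote derivatives at $y$ in the direction $q$. Then $\psi'=-\sum_i\alpha_i$ and, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eqn:psi}
\psi''=\sum_i\alpha_i^2\geq\frac{(\psi')^2}{n-m}.
\end{equation}
If $N=\infty$, or if $N=n$ and so $\rho'=0$, the required inequality follows by adding (\ref{eqn:psi}) to $\rho''\geq\kappa\norm{q}^2$. In the remaining cases $N-n$ and $N-m$ are non-zero and have the same sign. Hence
\begin{equation*}
\frac{(\rho')^2}{N-n}+\frac{(\psi')^2}{n-m}-\frac{(\rho'+\psi')^2}{N-m}=\frac{\big((n-m)\rho'-(N-n)\psi'\big)^2}{(N-n)(n-m)(N-m)}\geq0.
\end{equation*}
Together with (\ref{eqn:psi}) and the assumption on $\mu$, this yields
\begin{equation*}
(\rho+\psi)''\geq\kappa\norm{q}^2+\frac{(\rho')^2}{N-n}+\frac{(\psi')^2}{n-m}\geq\kappa\norm{q}^2+\frac{(\rho'+\psi')^2}{N-m},
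\end{equation*}
which is $CD(\kappa,N)$ on the $m$-dimensional set $\ri\cS$.
\end{proof}

\begin{remark}
It is also shown in \cite{Ciosmak} that the leaves of all dimensions partition $\R^n$ up to a null set. We did not need this, but it has a quick proof. Let $u$ be differentiable at $x$, and let $y,y'$ lie on leaves through $x$. By Lemma \ref{lem:leaf}, $u(y)-u(x)=Du(x)(y-x)$, and similarly for $y'$. So $y-x$ and $y'-x$ are in the kernel of the positive semi-definite matrix $\Id-Du(x)^*Du(x)$, and therefore so is $y-y'$. This means that $\norm{u(y)-u(y')}=\norm{y-y'}$, and by maximality only one leaf passes through $x$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKP} L.~Ambrosio, B.~Kirchheim, A.~Pratelli, Existence of optimal transport maps for crystalline norms, Duke Math. J. 125 (2004), 207--241.

\bibitem{Beer} G.~Beer, A Polish topology for the closed subsets of a Polish space, Proc. Amer. Math. Soc. 113 (1991), 1123--1133.

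\bibitem{CFM} L.~A.~Caffarelli, M.~Feldman, R.~J.~McCann, Constructing optimal maps for Monge's transport problem as a limit of strictly convex costs, J. Amer. Math. Soc. 15 (2002), 1--26.

\bibitem{Cavalletti} F.~Cavalletti, Monge problem in metric measure spaces with Riemannian curvature-dimension condition, Nonlinear Anal. 99 (2014), 136--151.

\bibitem{CM} F.~Cavalletti, A.~Mondino, Sharp and rigid isoperimetric inequalities in metric-measure spaces with lower Ricci curvature bounds, Invent. Math. 208 (2017), 803--849.

\bibitem{Ciosmak} K.~J.~Ciosmak, Leaves decompositions in Euclidean spaces, J. Math. Pures Appl. 154 (2021), 212--244; arXiv:2108.07193.

\bibitem{Federer} H.~Federer, Geometric Measure Theory, Springer, 1969.

\bibitem{FM} J.~Feldman, C.~C.~Moore, Ergodic equivalence relations, cohomology, and von Neumann algebras. I, Trans. Amer. Math. Soc. 234 (1977), 289--324.

\bibitem{Gromov} M.~Gromov, V.~D.~Milman, Generalization of the spherical isoperimetric inequality to uniformly convex Banach spaces, Compositio Math. 62 (1987), 263--282.

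\bibitem{Kechris} A.~S.~Kechris, Classical Descriptive Set Theory, Springer, 1995.

\bibitem{Klartag} B.~Klartag, Needle decompositions in Riemannian geometry, Mem. Amer. Math. Soc. 249 (2017), no.~1180.

\bibitem{Lovasz} L.~Lov\'asz, M.~Simonovits, Random walks in a convex body and an improved volume algorithm, Random Structures Algorithms 4 (1993), 359--412.

\bibitem{Mecke} J.~Mecke, Station\"are zuf\"allige Ma{\ss}e auf lokalkompakten Abelschen Gruppen, Z. Wahrscheinlichkeitstheorie Verw. Gebiete 9 (1967), 36--58.

\bibitem{Nutz} M.~Nutz, C.~Zhong, Entropic regularization of Monge's problem, arXiv:2604.21578 (2026).

\bibitem{Payne} L.~E.~Payne, H.~F.~Weinberger, An optimal Poincar\'e inequality for convex domains, Arch. Rational Mech. Anal. 5 (1960), 286--292.

\bibitem{Rockafellar} R.~T.~Rockafellar, Convex Analysis, Princeton University Press, 1970.

\bibitem{Sudakov} V.~N.~Sudakov, Geometric problems in the theory of infinite-dimensional probability distributions, Proc. Steklov Inst. Math. 141 (1979), 1--178.

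\end{thebibliography}

\end{document}
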